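\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\entm}{\overline{\operatorname{ent}}^{\,\mu}}
\newcommand{\entt}{\overline{\operatorname{ent}}^{\,\mathrm{top}}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

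\title{Slow entropy for real-analytic Anosov-Katok diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct real-analytic, area-preserving, minimal and uniquely ergodic diffeomorphisms of the two-torus with zero entropy and infinite polynomial slow entropy. More generally, every pair $0\le s_1\le s_2\le\infty$ occurs as the upper measure-theoretic and topological slow entropy of a real-analytic Anosov-Katok diffeomorphism. This holds at the logarithmic scale, at the polynomial scale, and at each scale $\exp(t(\ln m)^\gamma)$ with $0<\gamma<3$. The conjugation maps come from a nonlinear $\bar\partial$-equation, which inserts a long product of standard maps, followed by its inverse, into a periodic map close to the identity.
\end{abstract}

\section{Introduction}

The slow entropy of Katok and Thouvenot \cite{KT} distinguishes systems of entropy zero by comparing the number of distinguishable orbit segments of length $m$ with a subexponential scale $a_m(t)$. It has a topological and a measure-theoretic version; see the survey \cite{KKW}. Without smoothness, both are very flexible. Prescribed values are obtained for measure-preserving transformations in \cite{BKW1}, and polynomial and intermediate growth rates are obtained for minimal homeomorphisms of continua in \cite{CL}. It is a basic problem to understand how much of this flexibility survives in high regularity and low dimension.

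The natural source of examples is the \emph{Approximation by Conjugation} (AbC) method of Anosov and Katok \cite{AK,FK}. Real-analytic versions were developed on tori \cite{Sa,BK}, on odd spheres \cite{FK2}, and, by deforming complex structures, on the annulus, sphere and disc \cite{Be,De}. Banerjee, Kunde and Wei \cite{BKW} computed the slow entropy of several AbC diffeomorphisms. In their examples the scale slows down as the regularity increases: it is polynomial in class $C^k$ and slower than polynomial in class $C^\infty$. They end with two questions. The first is whether a $C^\infty$ AbC diffeomorphism can have finite positive upper topological slow entropy at the polynomial scale. The second is which scales suit real-analytic AbC diffeomorphisms, and in particular whether these can reach the logarithmic scale. The analytic constructions that they discuss point to $(\ln\ln m)^t$ and $(\ln\ln\ln m)^t$.

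We show that real-analytic AbC diffeomorphisms realize all values at the logarithmic and polynomial scales, and at superpolynomial scales as well. Call a nondecreasing unbounded function $g:[1,\infty)\to(0,\infty)$ a \emph{gauge} if
\begin{equation}\label{eq:gauge}
\lim_{x\to\infty}\frac{g(2x)}{g(x)}=1\qquad\text{and}\qquad \lim_{x\to\infty}\frac{g(x)}{(\ln x)^3}=0 .
\end{equation}
Only large arguments of $g$ matter. We write $\entm_g$ and $\entt_g$ for the upper measure-theoretic and topological slow entropy at the scale $a_m(t)=\exp(t\,g(m))$, where $\mu$ is the area on $\T^2$.

\begin{maintheorem}\label{thm:A}
Let $g$ be a gauge and $0\le s_1\le s_2\le\infty$. There is a real-analytic, area-preserving, minimal, uniquely ergodic and weakly mixing AbC diffeomorphism $T$ of $\T^2$, of topological entropy zero, such that
\[
\entm_g(T)=s_1,\qquad \entt_g(T)=s_2 .
\]
This applies in particular to
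\begin{itemize}
\item the logarithmic scale $(\ln m)^t$,
\item the polynomial scale $m^t$,
\item the superpolynomial scales $\exp(t(\ln m)^\gamma)$, $1<\gamma<3$.
\end{itemize}
\end{maintheorem}

Since $\entm_g\le\entt_g$ always holds, this describes all possible pairs of values. We deduce it from a statement in which the two entropies may live at different scales.

\begin{maintheorem}\label{thm:B}
Let $g_1,g_2$ be gauges with $g_1(x)\le g_2(x)$ for large $x$. There is a real-analytic, area-preserving, minimal, uniquely ergodic and weakly mixing AbC diffeomorphism $T$ of $\T^2$ with $\entm_{g_1}(T)=\entt_{g_2}(T)=1$.
\end{maintheorem}

The variational principle is known to fail for slow entropy \cite{KVW,BKW,COVZ}. Our last result shows that it can fail by a superpolynomial amount for analytic surface diffeomorphisms with discrete spectrum.

\begin{maintheorem}\label{thm:C}
Let $g$ be a gauge and $0\le s\le\infty$. There is a real-analytic, area-preserving, minimal and uniquely ergodic AbC diffeomorphism $T$ of $\T^2$ which is measure-theoretically isomorphic to an irrational circle rotation and satisfies $\entt_g(T)=s$.
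\end{maintheorem}

In each theorem $T$ can be taken holomorphic, and arbitrarily close to the identity, on any prescribed complex strip around $\T^2$. Thus both existence questions of \cite{BKW} have a positive answer. Here an AbC diffeomorphism is a limit of the usual scheme \eqref{eq:abc}. We do not impose the additional growth condition on the denominators that is commonly used to prove convergence. This matters for the comparison with the vanishing theorem in \cite[Section 6.1]{BKW}, see Section \ref{sec:last}. We do not know whether the exponent $3$ in \eqref{eq:gauge} is optimal.

At most linear growth is accessible through skew products. That part of our construction is close to the analytic skew products of Polterovich \cite{Po} and Borichev \cite{Bo} with prescribed sublinear growth of the derivative. In higher dimension, Herman \cite{He} obtained analytic examples of zero entropy with superpolynomial growth of the derivative by placing hyperbolic flows in the fibres. A surface has no room for such fibres. To our knowledge, Theorem \ref{thm:A} gives the first real-analytic area-preserving surface diffeomorphisms with zero topological entropy and infinite polynomial entropy.

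The mechanism is the following. We start from a map of period $n$ close to
\[
(x,y)\mapsto\bigl(x+\tfrac1n,\ y-b\sin2\pi x\bigr).
\]
During one period the frequency $b\sin 2\pi x$ passes through about $bL^2$ fractions with denominator at most $L$, first upwards and then downwards. If $L=o(\ln n)$, a perturbation that is small on a fixed complex strip can make each upward passage act on the space of orbits as a shear of size $n^c$. Together these shears expand by about $\exp(c\,bL^2\ln n)$, which explains the exponent $3$. The difficulty is to keep the perturbed map exactly periodic, so each downward passage has to undo the corresponding upward one exactly. We achieve this by constructing the conjugacy itself from a $\bar\partial$-equation.

Several ingredients have classical origins. The large effect of a slow passage is known as scattering on a resonance, see \cite{NO} and the references there. Realizing prescribed transition maps by holomorphic gluing is familiar from the theory of the Stokes phenomenon \cite{Mal} and from Yoccoz's inverse renormalization \cite{Yo}, and Berger \cite{Be} brought deformations of complex structures into the AbC method. Our count of orbits uses the coding of standard maps near the anti-integrable limit \cite{AA}.

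\paragraph{Plan of the paper:} Section \ref{sec:prelim} contains the definitions and a form of the analytic AbC scheme in which only the inverses of the conjugacies extend to a fixed strip. In Section \ref{sec:glue} we construct the conjugation maps. In Section \ref{sec:count} we bound the complexity of the resulting periodic maps from below and from above. The main theorems are proved in Section \ref{sec:limit}. Section \ref{sec:last} discusses the role of regularity and lists some questions.

\section{Preliminaries}\label{sec:prelim}

We write $\T=\R/\Z$, $e(s)=\exp(2\pi i s)$ and $R_t(x,y)=(x+t,y)$. The distance from $s$ to $\Z$ is $\|s\|$. Vectors carry the maximum norm $|\cdot|$, and tori carry the induced metric $d$.

\subsection{Topological and measure-theoretic slow entropy}

For an area-preserving homeomorphism $T$ of $\T^2$ put
\[
d_m^T(z,z')=\max_{0\le t<m}d(T^tz,T^tz'),\qquad
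\bar d_m^{\,T}(z,z')=\frac1m\sum_{t=0}^{m-1}d(T^tz,T^tz').
\]
Let $N(T,m,\e)$ be the least number of sets of $d_m^T$-diameter at most $\e$ that cover $\T^2$. Let $M(T,m,\e)$ be the least number of Borel sets of $\bar d_m^{\,T}$-diameter at most $\e$ that cover measure at least $1-\e$. Then $M\le N$. If $d(T^tz,\tilde T^tz)\le\eta$ for all $z$ and $0\le t<m$, then
\begin{equation}\label{eq:stable}
N(T,m,\e+2\eta)\le N(\tilde T,m,\e),\qquad M(T,m,\e+2\eta)\le M(\tilde T,m,\e).
\end{equation}

For a finite measurable partition $\mathcal P$, the Hamming distance of two points is the proportion of times $0\le t<m$ at which their orbits lie in different atoms. Let $S_{\mathcal P}(T,m,\e)$ be the least number of open Hamming balls of radius $\e$ that cover measure more than $1-\e$. At the scale $\exp(tg(m))$, the definitions of upper slow entropy \cite{KT,BKW} read
\[
\entt_g(T)=\lim_{\e\to0}\limsup_{m\to\infty}\frac{\ln N(T,m,\e)}{g(m)},\qquad
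\entm_g(T)=\sup_{\mathcal P}\lim_{\e\to0}\limsup_{m\to\infty}\frac{\ln S_{\mathcal P}(T,m,\e)}{g(m)}.
\]
It is well known that partitions can be replaced by averaged metrics, compare \cite{Ve}. We include the argument.

\begin{lemma}\label{lem:mean}
$\displaystyle \entm_g(T)=\lim_{\e\to0}\limsup_{m\to\infty}\frac{\ln M(T,m,\e)}{g(m)}$.
\end{lemma}

\begin{proof}
If the atoms of $\mathcal P$ have diameter at most $\e$, a Hamming ball of radius $\e$ has $\bar d_m^{\,T}$-diameter at most $2\e$. Hence $M(T,m,2\e)\le S_{\mathcal P}(T,m,\e')$ for all $\e'\le\e$.

Conversely, fix $\mathcal P$ and $\e$. Choose compact subsets of the atoms whose union $K$ has measure at least $1-\e^2/8$, and let $\gamma\in(0,1)$ be a lower bound for their mutual distances. The points that spend a proportion more than $\e/4$ of the times $t<m$ outside $K$ have measure at most $\e/2$. Two other points at $\bar d_m^{\,T}$-distance at most $\e'$ have Hamming distance at most $\e/2+\e'/\gamma$. So $S_{\mathcal P}(T,m,\e)\le M(T,m,\e')$ when $\e'<\e\gamma/2$.
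\end{proof}

\subsection{Real-analytic AbC diffeomorphisms}

All our diffeomorphisms of $\T^2$ are homotopic to the identity. We identify them with lifts of the form $\id+(\Z^2\text{-periodic})$. Put
\[
W_r=\{(x,y)\in\CC^2:\ |\im x|<r,\ |\im y|<r\},\qquad \|F\|_r=\sup_{W_r}|F| .
\]
Let $\mathcal D_r$ be the set of area-preserving real-analytic diffeomorphisms that extend holomorphically to a neighbourhood of $\overline{W_r}$. The extension has Jacobian $1$, but it need not be injective.

An \emph{AbC diffeomorphism} is a limit of maps
\begin{equation}\label{eq:abc}
T_i=H_iR_{\alpha_{i+1}}H_i^{-1},\qquad H_i=h_1\circ\dots\circ h_i,\qquad \alpha_{i+1}=\alpha_i+\frac1{q_in_i},
\end{equation}
where $q_i$ is the denominator of the rational number $\alpha_i$, the integer $n_i$ is a multiple of $q_i$, and $h_i$ is an area-preserving diffeomorphism commuting with $R_{1/q_i}$. Then $q_{i+1}=q_in_i$. In the notation of \cite[Section 2.3]{BKW}, $n_i=k_il_iq_i$. We fix $\rho>0$ for the whole paper. Our maps $h_i$ will be real-analytic, and $T_i$ will converge uniformly on $W_\rho$.

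\begin{definition}
A \emph{stage} is a pair $(H,\alpha)$, with $\alpha$ rational and $H^{-1}\in\mathcal D_{\rho+1}$, such that $T=HR_\alpha H^{-1}$ extends holomorphically to $W_\rho$ and $\|T-\id\|_\rho<1/8$. We always denote the denominator of $\alpha$ by $q$.

A \emph{successor} is a stage $(Hh,\alpha')$, where $h$ commutes with $R_{1/q}$ and $\alpha'=\alpha+\frac1{qn}$ with $q\mid n$. Its map is denoted by $T'$. It is \emph{$\delta$-close} if $\|T'-T\|_\rho<\delta$ and $n>1/\delta$.
\end{definition}

We write $\disp(h)$ for the maximal amount by which $h$ changes the first coordinate of a real point.

\begin{lemma}\label{lem:transfer}
For each stage $(H,\alpha)$ there is $r\ge1$ with the following property. For every $\delta>0$ there is $\delta'>0$ such that $(Hh,\alpha+\frac1{qn})$ is a $\delta$-close successor whenever $q\mid n$, $n>1/\delta$, $h^{-1}\in\mathcal D_r$ commutes with $R_{1/q}$, and $G=hR_{1/(qn)}h^{-1}$ extends holomorphically to $W_r$ with $\|G-\id\|_r<\delta'$.
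\end{lemma}

\begin{proof}
Put $\Phi=H^{-1}$ and choose $r$ with $\Phi(\overline{W_{\rho+1}})\subset W_r$. Then $(Hh)^{-1}=h^{-1}\Phi\in\mathcal D_{\rho+1}$. The Jacobian of $\Phi$ is $1$, and $\overline{W_{\rho+1}}/\Z^2$ is compact. So the inverse function theorem gives $\delta_0,C>0$ and a holomorphic map $\zeta(z,v)$, defined for $z\in W_{\rho+1}$ and $|v|<\delta_0$ and real for real arguments, with
\[
\Phi(z+\zeta(z,v))=\Phi(z)+v,\qquad |\zeta(z,v)|\le C|v| .
\]
For $\delta'<\delta_0$, the map $\hat G(z)=z+\zeta(z,G\Phi(z)-\Phi(z))$ extends $HGH^{-1}$ to $W_{\rho+1}$. As $T'=\hat G\circ T$, we get $\|T'-T\|_\rho\le C\delta'$.
\end{proof}

\subsection{Scaling functions}

Let $g$ be a gauge. Then $g(Dx)/g(x)\to1$ for each fixed $D\ge1$. Iterating $g(2x)\le\sqrt2g(x)$ gives $g(n)\le2\sqrt{n/m}\,g(m)$ for $n\ge m$ and large $m$. Using the first fact for $n\le Dm$ and the second for $n>Dm$, we obtain
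\begin{equation}\label{eq:slow}
\lim_{m\to\infty}\ \sup_{n\ge m}\ \frac mn\Bigl(\frac{g(n)}{g(m)}-1\Bigr)=0 .
\end{equation}

\begin{lemma}\label{lem:gauges}
For every $s\in[0,\infty]$ there is a gauge $g^{(s)}$ with $g^{(s)}/g\to s$.
\end{lemma}

\begin{proof}
Take $\sqrt g$ for $s=0$ and $sg$ for $0<s<\infty$. For $s=\infty$ choose $x_1=1$ and $x_{k+1}\ge2x_k$ such that $g(x)\le k^{-2}(\ln x)^3$ for $x\ge x_k$, $k\ge2$. Put $g^{(\infty)}=kg$ on $[x_k,x_{k+1})$.
\end{proof}

\section{Conjugation maps from passage through resonances}\label{sec:glue}

\subsection{The construction}

For a small number $b>0$ and a large integer $n$ put
\[
\Omega(x)=-\frac b{2\pi}\cos2\pi x,\qquad \omega(x)=\Omega'(x)=b\sin2\pi x,\qquad
\Psi_0(x,y)=(nx,\ y+n\Omega(x)).
\]
We use coordinates $p=(u,v)$ on the target of $\Psi_0$. The unit translation $R_1$ of the $(u,v)$-plane corresponds to
\[
f_0(x,y)=\Psi_0^{-1}R_1\Psi_0(x,y)=\bigl(x+\tfrac1n,\ y+n\Omega(x)-n\Omega(x+\tfrac1n)\bigr).
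\]

Let $\lambda_1<\dots<\lambda_J$ be the reduced fractions $\lambda_j=k_j/l_j$ in $[-b/2,b/2]$ with $1\le l_j\le L$. We use the standard facts on Farey fractions
\begin{equation}\label{eq:farey}
l_jk_{j+1}-k_jl_{j+1}=1,\qquad \lambda_{j+1}-\lambda_j\ge L^{-2},\qquad J=\frac3{\pi^2}bL^2+O(L\ln L).
\end{equation}
In this section $b$ is fixed, $n\to\infty$, and $L=L(n)$ and an amplitude $A=A(n)$ satisfy
\begin{equation}\label{eq:standing}
L\ge\frac2b,\qquad \frac{bL^2}4\le J\le bL^2,\qquad L=o(\ln n),\qquad n^c\le A\le n^{1/100}
\end{equation}
for some fixed $c>0$. The first two conditions hold once $L$ is large in terms of $b$. They imply $J\ge3$.

Put $\mathbf v_j=(l_j,k_j)$ and $\vartheta_j(u,v)=l_jv-k_ju$. For $s=(s_+,s_-)\in\R^2$ define
\[
S_j^s(p)=p+\frac A2\bigl(s_+e(\vartheta_jp)+s_-e(-\vartheta_jp)\bigr)\mathbf v_j .
\]
Since $\vartheta_j\mathbf v_j=0$, we have $S_j^sS_j^{s'}=S_j^{s+s'}$. These shears are automorphisms of $\CC^2$ with Jacobian $1$, and they commute with integer translations. Let
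\[
S_j(p)=S_j^{(1,1)}(p)=p+A\cos(2\pi\vartheta_jp)\mathbf v_j,\qquad P_0=\id,\qquad P_j=S_1\circ\dots\circ S_j .
\]
For real $x$ let $j(x)$ be the number of $j$ with $\lambda_j\le\omega(x)$.

\begin{theorem}\label{thm:glue}
For each $r\ge1$ there is $b_0(r)>0$ such that the following holds if $b\le b_0(r)$, \eqref{eq:standing} is satisfied and $n$ is large. There is a diffeomorphism $h$ with $h^{-1}\in\mathcal D_r$ such that
\begin{enumerate}
\item[(a)] $f=hR_{1/n}h^{-1}$ extends holomorphically to $W_r$, and $\|f-f_0\|_r\le n^{-1/20}$;
\item[(b)] $\bigl|h(u/n,v)-\Psi_0^{-1}P_{j(u/n)}^{-1}(u,v)\bigr|\le n^{-1/20}$ for all $(u,v)\in\R^2$.
\end{enumerate}
\end{theorem}

The rest of the section contains the proof. Constants may depend on $r$ and $b$. Note that $\exp(CL)=n^{o(1)}$ for every constant $C$.

\subsection{Norm estimates}

Put
\[
r'=r+10,\qquad \Sigma=\{x\in\CC:|\im x|<r'\},\qquad w=n^{-3/5},\qquad \tau=\frac1{4r'L^2}.
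\]
We use the weighted norm $|(\xi_1,\xi_2)|_w=\max(|\xi_1|/w,|\xi_2|)$, whose open balls are denoted by $B(z,t)$. We have $\im\Omega(x)=\sigma(x)\im x$ with the smooth function
\[
\sigma(x)=b\sin(2\pi\re x)\,\frac{\sinh(2\pi\im x)}{2\pi\im x}.
\]
Choose $b_0(r)$ so that $|\omega|\le\frac1{10}$, $|\omega'|\le1$ and $|\nabla\sigma|\le\frac12$ for $|\im x|\le r'+1$. As $\sigma=\omega$ on $\R$, we have $|\sigma-\omega|\le2|\im x|$ there.

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define
\[
\sigma_j^\pm(x)=\sigma(x)-\lambda_j\mp\tau\im x,\qquad \chi_j^\pm=\chi(\sigma_j^\pm/w),\qquad \chi_j=(\chi_j^+,\chi_j^-),
\]
\[
P[x]=S_1^{\chi_1(x)}\circ\dots\circ S_J^{\chi_J(x)} .
\]
The family $P[x]$ is smooth and $1$-periodic in $x$. This periodicity is what makes the downward passages cancel the upward ones.

The \emph{wall} $(j,\pm)$ is the set $\{x\in\Sigma:|\sigma_j^\pm(x)|\le w\}$. A point $x\in\Sigma$ is \emph{near} this wall if $|\sigma_j^\pm(x)|\le10w$. The functions $\sigma_j^\pm$ are $1$-Lipschitz for $|\im x|\le r'+1$, and $|\tau\im x|\le\frac1{4L^2}$ on $\Sigma$. So by \eqref{eq:farey} a point $x_0$ is near walls of at most one index $j$, and in that case
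\begin{equation}\label{eq:local}
P[x]=P_{j-1}\circ S_j^{\chi_j(x)}\qquad\text{for }|x-x_0|\le9w .
\end{equation}
If $x_0$ is not near the wall $(j,\pm)$, then $\chi_j^\pm$ is constant for $|x-x_0|\le9w$.

On a wall we have $|\sigma|\le 3b/4$, hence $|\sin(2\pi\re x)|\le3/4$. The horizontal derivative of $\sigma$ is bounded away from zero on this set. Thus
\begin{equation}\label{eq:area}
\text{each wall has area at most $Cw$ in }\Sigma/\Z .
\end{equation}

The pull-back by $\Psi_0$ of the vector field $\frac A2e(\pm\vartheta_j)\mathbf v_j$ is
\[
Y_j^\pm(z)=\frac A2\,e\bigl(\pm\vartheta_j\Psi_0(z)\bigr)\Bigl(\frac{l_j}n,\ k_j-l_j\omega(x)\Bigr),\qquad z=(x,y).
\]
It is entire and $\Z^2$-periodic. It is huge on much of $W_r$, but the tilt $\tau$ makes it small near its own wall.

\begin{lemma}\label{lem:field}
If $x_0$ is near the wall $(j,\pm)$, $|x-x_0|\le10w$ and $|\im y|\le r'+10$, then $|Y_j^\pm(x,y)|_w\le n^{-0.38}$.
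\end{lemma}

\begin{proof}
Write $t=\im x$. We have $|\sigma_j^\pm(x)|\le20w$ and $20w|t|\le\frac12\tau t^2+200w^2/\tau$. Since $nLw^2/\tau\to0$,
\[
\pm\im\vartheta_j\Psi_0(z)=\pm l_j\im y+nl_j\bigl(\tau t^2\pm t\sigma_j^\pm(x)\bigr)\ge-CL+\tfrac12n\tau t^2 .
\]
Hence $|e(\pm\vartheta_j\Psi_0(z))|\le n^{o(1)}\exp(-\pi n\tau t^2)$. Moreover $|k_j-l_j\omega(x)|\le CL(w+|t|)$ and $|t|\exp(-\pi n\tau t^2)\le(n\tau)^{-1/2}$. Therefore
\[
|Y_j^\pm(z)|_w\le An^{o(1)}\max\Bigl(\frac1{nw},\ w+n^{-1/2}\Bigr)\le n^{0.01-0.4+o(1)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:change}
Let $x_0\in\Sigma$, and let $z=(x,y)$ satisfy $|x-x_0|\le9w$ and $|\im y|\le r'+9$. Suppose that $Q=P[x_1]$ with $|x_1-x_0|\le9w$, or that $x_0$ is real and $Q=P_{j(x_0)}$. Then $Q\Psi_0(z)=P[x_0]\Psi_0(z')$ with $|z'-z|_w\le2n^{-0.38}$.
\end{lemma}

\begin{proof}
If $x_0$ is near no wall, then $Q=P[x_0]$. Otherwise \eqref{eq:local} gives $P[x_0]^{-1}Q=S_j^s$, where $|s_\pm|\le1$, and $s_\pm=0$ unless $x_0$ is near the wall $(j,\pm)$. For the second choice of $Q$, note that $\sigma_j^+=\sigma_j^-$ on $\R$. Now $\Psi_0^{-1}S_j^s\Psi_0$ is the time-one map of $s_+Y_j^++s_-Y_j^-$. By Lemma \ref{lem:field}, the trajectory of $z$ has weighted speed at most $2n^{-0.38}$ while it stays in $B(z,1)$. So it stays there up to time one.
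\end{proof}

\subsection{Construction of the conjugation maps}

\begin{lemma}\label{lem:dbar}
There is a continuous $\Z^2$-periodic map $\xi:W_{r'}\to\CC^2$ with $|\xi|_w\le n^{-0.07}$ such that
\[
\Psi(z)=P[x]\,\Psi_0(z+\xi(z)),\qquad z=(x,y),
\]
is holomorphic on $W_{r'}$ and satisfies $\Psi(\bar z)=\overline{\Psi(z)}$.
\end{lemma}

\begin{proof}
Write $\bar\partial=\partial/\partial\bar x$. The map $F(x,z')=P[x]\Psi_0(z')$ is smooth in $x$ and entire in $z'$. From \eqref{eq:local} and $DS_j^s\,\mathbf v_j=\mathbf v_j$ we get
\begin{equation}\label{eq:chain}
\bar\partial F(x,z')=D_{z'}F(x,z')\,V(x,z'),\qquad V(x,z')=\sum_{j,\pm}\bar\partial\chi_j^\pm(x)\,Y_j^\pm(z').
\end{equation}
We will solve
\begin{equation}\label{eq:dbar}
\bar\partial\xi(z)=-V(x,z+\xi(z)).
\end{equation}

For a bounded function $\phi$ on $\Sigma/\Z$ let
\[
\mathcal K\phi(x)=\int_{\Sigma/\Z}\cot\bigl(\pi(x-x')\bigr)\phi(x')\,d\mathrm{Area}(x').
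\]
Then $\mathcal K\phi$ is continuous and periodic, and $\bar\partial\mathcal K\phi=\phi$ as distributions. The kernel is bounded by $C(1+1/\operatorname{dist}(x-x',\Z))$. So $|\mathcal K\phi|\le C\sqrt a\sup|\phi|$ if $\phi$ is supported on a set of area $a\le1$.

Consider the real Banach space of bounded continuous $\Z^2$-periodic maps $\xi:W_{r'}\to\CC^2$ that are holomorphic in $y$ and satisfy $\xi(\bar z)=\overline{\xi(z)}$, with the norm $\sup|\xi|_w$. On its closed unit ball define
\[
\xi\longmapsto-\mathcal K\bigl[V(x,z+\xi(z))\bigr],
\]
where $\mathcal K$ acts in the variable $x$. The image lies in the same space. Indeed, $\chi_j^+(\bar x)=\chi_j^-(x)$ and $Y_j^+(\bar z)=\overline{Y_j^-(z)}$, so $V(\bar x,\bar z')=\overline{V(x,z')}$.

The function $\bar\partial\chi_j^\pm$ is supported on its wall and bounded by $C/w$. By \eqref{eq:area} and Lemma \ref{lem:field}, the image has norm at most
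\[
CJ\,w^{1/2}\,w^{-1}n^{-0.38}=n^{-0.08+o(1)} .
\]
Cauchy's estimate for $Y_j^\pm$ on weighted balls of radius $1$ gives the same bound for the Lipschitz constant. Hence there is a fixed point of norm at most $n^{-0.07}$, and it solves \eqref{eq:dbar}.

By \eqref{eq:chain} and \eqref{eq:dbar}, $\bar\partial\Psi=D_{z'}F\cdot(V+\bar\partial\xi)=0$ as distributions. To justify the chain rule, mollify $\xi$ in $x$. Both $\xi$ and the continuous function $\bar\partial\xi$ are then approximated locally uniformly, and no other derivative of $\xi$ occurs, because $F$ is holomorphic in $z'$. By Weyl's lemma, $\Psi$ is holomorphic in $x$. It is also continuous and holomorphic in $y$, hence holomorphic. Its symmetry follows from those of $\xi$ and $\chi_j^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Put $\eta=2n^{-0.07}$.

\emph{Step 1: local form of $\Psi$.} For $z_0=(x_0,y_0)\in W_{r'-5}$ consider the holomorphic map
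\[
\varphi_{z_0}=\Psi_0^{-1}P[x_0]^{-1}\Psi .
\]
By Lemmas \ref{lem:change} and \ref{lem:dbar}, $|\varphi_{z_0}-\id|_w\le\eta$ on $B(z_0,5)$. By Cauchy's estimate, $D\varphi_{z_0}$ is $\eta$-close to the identity on $B(z_0,4)$, in the weighted operator norm. So $\varphi_{z_0}$ is injective on $B(z_0,4)$, its image contains $B(z_0,3)$, and its Jacobian is $1+O(\eta)$. Since $\Psi=P[x_0]\Psi_0\varphi_{z_0}$, the map $\Psi$ is injective on $B(z_0,4)$ and $\det D\Psi=n(1+O(\eta))$ there.

Let $\Phi$ be obtained from $\Psi$ by dividing the first component by $n$. Then $\Phi-\id$ is $\Z^2$-periodic, and $\Delta=\det D\Phi=1+O(\eta)$ on $W_{r'-5}$. On $\T^2$ the map $\Phi$ is a local diffeomorphism of degree one, hence a diffeomorphism.

\emph{Step 2: extension of $\Phi^{-1}R_{1/n}\Phi$.} We have $|f_0-\id|_w\le\frac1{10}$ on $W_{r'}$. For $z\in B(z_0,1)\cap W_{r'-5}$ put
\[
f_1(z)=\varphi_{z_0}^{-1}f_0\varphi_{z_0}(z)\in B(z,1).
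\]
As $P[x_0]$ commutes with $R_1$, we have $\Psi(f_1(z))=R_1\Psi(z)$. By injectivity of $\Psi$ on $B(z,4)$, this equation determines $f_1(z)$ independently of $z_0$. So $f_1$ is holomorphic on $W_{r'-5}$ and commutes with complex conjugation. It extends $\Phi^{-1}R_{1/n}\Phi$. Since $Df_0$ is bounded, $\|f_1-f_0\|_{r'-5}=O(\eta)$.

\emph{Step 3: the inverse on the real plane.} Given a real point $p=(u,v)$, put $x_0=u/n$ and
\[
z_1=(x_1,y_1)=\Psi_0^{-1}P_{j(x_0)}^{-1}(p),\qquad z_2=\Psi_0^{-1}P[x_0]^{-1}(p),\qquad z_0=(x_0,y_1).
\]
Then $|x_1-x_0|\le JLA/n<w$, and Lemma \ref{lem:change} gives $|z_2-z_1|_w\le\eta$. The point $\varphi_{z_0}^{-1}(z_2)$ is real, and $\Psi$ maps it to $p$. Thus $|\Phi^{-1}(u/n,v)-z_1|\le2\eta$.

\emph{Step 4: correction of the area.} The function $\Delta$ has mean $1$ on $\T^2$. Put
\[
\Delta_0(x)=\int_0^1\Delta(x,s)\,ds,\qquad
\psi(x,y)=\Bigl(\int_0^x\Delta_0(s)\,ds,\ \frac1{\Delta_0(x)}\int_0^y\Delta(x,s)\,ds\Bigr).
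\]
Then $\det D\psi=\Delta$, and $\psi-\id$ is periodic, real on $\R^2$, and $O(\eta)$ on $W_{r'-5}$. So $\psi$ has an inverse on $W_{r'-7}$, which is also $O(\eta)$-close to the identity. Define $h=\psi\circ\Phi^{-1}$. Then $h^{-1}=\Phi\psi^{-1}\in\mathcal D_r$ and $f=\psi f_1\psi^{-1}$. Since $\eta=o(n^{-1/20})$, Steps 2 and 3 give (a) and (b).
\end{proof}

\section{Slow entropy estimates for one step of the construction}\label{sec:count}

\subsection{The AbC construction}

Fix a stage $(H,\alpha)$, let $r$ be given by Lemma \ref{lem:transfer}, and let $n$ be a large multiple of $q$. We use two types of maps $h$, always with $b\le b_0(qr)$.
\begin{itemize}
\item \emph{Resonant type:} $b$ is fixed, and $h$ is given by Theorem \ref{thm:glue} on $W_{qr}$.
\item \emph{Twist type:} $h(x,y)=(x,y-n\Omega(x))$, where $b$ may depend on $n$. We set $J=0$ and $j(\cdot)=0$. Then (a) and (b) of Theorem \ref{thm:glue} hold without error.
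\end{itemize}
Let $D_q(x,y)=(qx,y)$ and $\tilde h=D_q^{-1}hD_q$. This map commutes with $R_{1/q}$, and $G=\tilde hR_{1/(qn)}\tilde h^{-1}=D_q^{-1}fD_q$ satisfies
\[
\|G-\id\|_r\le n^{-1}+b\exp(2\pi qr)+n^{-1/20}.
\]
So for any $\delta$, the pair $(H\tilde h,\alpha')$ is a $\delta$-close successor once $b$ is small and $n$ is large. We assume throughout that it is a successor. By (b), $\disp(\tilde h)\to0$ as $n\to\infty$.

We parametrize the torus by
\[
z(p)=H\tilde h\Bigl(\frac u{qn},v\Bigr),\qquad p=(u,v)\in[0,qn)\times[0,1).
\]
Then $\mu$ corresponds to $du\,dv/(qn)$. Put $p_j=(u_j,v_j)=P_j^{-1}p$, so that $|u_j-u|\le JLA$. We call $j((u+t)/n)$ the \emph{index} of $p$ at time $t$. Since $P_j$ commutes with $R_1$, property (b) gives
\begin{equation}\label{eq:orbit}
T'^{\,t}z(p)=H(x_t,y_t)+o(1),\qquad x_t=\frac u{qn}+t\alpha',\qquad y_t=v_j-n\Omega\Bigl(\frac{u_j+t}n\Bigr),
\end{equation}
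where $j$ is the index at time $t$. This holds for the lifts to $\R^2$, uniformly in $p$ and $t$.

In this section, constants $C$ depend only on $(H,\alpha)$. A subscript indicates further dependence.

\subsection{Lower bounds for cardinality of minimal covering sets}

\begin{definition}
The stage $(H,\alpha)$ is \emph{separating} if for all $x$, and all $y,y'$ with $\|y-y'\|\ge\frac1{40}$,
\[
\frac1q\sum_{i=0}^{q-1}d\bigl(H(x+\tfrac iq,y),H(x+\tfrac iq,y')\bigr)\ge\frac15 .
\]
\end{definition}

The next lemma shows that the twist makes the microscopic quantities $u_j$ visible.

\begin{lemma}\label{lem:window}
There is $\zeta\in(0,\frac1{200})$, depending only on $(H,\alpha)$, such that the following holds for $b\le\zeta$ and large $n$. Let $p,p'$ satisfy $|u-u'|\le\zeta n$. Suppose both have index $j$ during an interval of times $I\subset[0,n)$ with $|I|\ge\sqrt n$. Assume that either
\begin{enumerate}
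\item[(i)] $d_n^{T'}(z(p),z(p'))\le\frac14$, or
\item[(ii)] $(H,\alpha)$ is separating, and the mean of $d(T'^{\,t}z(p),T'^{\,t}z(p'))$ over $I$ is at most $\frac1{200}$.
\end{enumerate}
Then $b\,|u_j-u_j'|\le C(n/|I|)^2$.
\end{lemma}

\begin{proof}
On $I$, formula \eqref{eq:orbit} gives
\[
y_t-y_t'=F(t):=\mathrm{const}+\Xi\sin\frac{2\pi(t+t_*)}n,\qquad
|\Xi|=\frac{nb}\pi\Bigl|\sin\frac{\pi(u_j-u_j')}n\Bigr| .
\]
As $|u_j-u_j'|\le n/2$, we have $|\Xi|\ge\frac{2b}\pi|u_j-u_j'|$. It remains to show $|\Xi|\le C(n/|I|)^2$.

Assume (i). Since $|T'-\id|<\frac18$, suitable lifts of the two orbits stay $\frac14$-close for $0\le t<n$. Since $H-\id$ is bounded, the oscillation of $F$ on $I$ is at most $C$. The oscillation of the sine on $I$ is at least a constant times $(|I|/n)^2$, and the claim follows.

Assume (ii). Split $I$ into blocks of $q$ consecutive times, discarding fewer than $q$ times. During a block starting at $t_0$, the numbers $x_t$ run, modulo $1$ and up to $1/n$, through the points $x_{t_0}+i/q$. Also $|x_t-x_t'|\le\zeta$, and $y_t,y_t'$ each vary by at most $qb$. So, for small $\zeta$, the mean distance of the two orbits on the block is at least $\frac16$ whenever $\|F(t_0)\|\ge\frac1{40}$. The proportion of such blocks is therefore at most $\frac6{200}+o(1)$. Thus, for small $\zeta$, the mean of $\|F(t)\|$ on $I$ is at most
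\[
\tfrac1{40}+\tfrac3{200}+2qb+o(1)\le\tfrac1{20}.
\]
As $\re e(s)\ge1-2\pi\|s\|$, we get $|\sum_{t\in I}e(F(t))|\ge|I|/2$.

We now use the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}: on an interval where $F'$ is monotone and $\lambda\le|F'|\le\frac12$, the sum of $e(F(t))$ is $O(1/\lambda)$. We may assume $|\Xi|\ge1$, and we take $\lambda=\sqrt{|\Xi|}/n$. We have $|F'|\le2b\le\frac12$, and $|F'(t)|<\lambda$ for only $O(n/\sqrt{|\Xi|})$ integers $t\in I$. The other times form a bounded number of intervals to which the inequality applies. Hence $|I|\le Cn/\sqrt{|\Xi|}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $b\le\zeta$ and let $n$ be large. For the twist type,
\[
N(T',n,\tfrac14)\ge bn/C,\qquad M(T',n,\e)\ge bn/C .
\]
For the resonant type,
\begin{align*}
\ln N(T',n,\tfrac14)&\ge\ln n+\bigl((1-o(1))J-3\bigr)\ln A,\\
\ln M(T',n,\e)&\ge\ln n+\bigl((1-10^5\e-o(1))J-3\bigr)\ln A .
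\end{align*}
The bounds on $M$ require that $(H,\alpha)$ be separating. They are uniform in $0<\e<10^{-5}$.
\end{lemma}

\begin{proof}
Cut the range of $u$ into at most $C(J+1)$ intervals of length at most $\zeta n/(J+1)$. Let $E$ be a nonempty Borel set of parameters $p$ with $u$ in one of these intervals. Suppose that $z(E)$ has $d_n^{T'}$-diameter at most $\frac14$ (the topological case), or that the stage is separating and $z(E)$ has $\bar d_n^{\,T'}$-diameter at most $\e$ (the measure case). We bound $\mu(z(E))$.

For the twist type, Lemma \ref{lem:window} with $I=[0,n)$ confines $u$ to an interval of length $C/b$. So $\mu(z(E))\le C/(bn)$, as required. From now on we consider the resonant type.

\emph{Step 1: a sequence of standard maps.} Let $\theta_j\in[0,1)$ be the fractional part of $\vartheta_jp_j=\vartheta_jp_{j-1}$. Then
\begin{equation}\label{eq:kick}
p_j=p_{j-1}-A\cos(2\pi\theta_j)\mathbf v_j .
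\end{equation}
By \eqref{eq:farey}, $\vartheta_{j+1}\mathbf v_j=-1$ and $\vartheta_{j-1}+\vartheta_{j+1}=c_j\vartheta_j$ with an integer $0<c_j\le2L$. Applying $\vartheta_{j+1}$ to \eqref{eq:kick} shows that, for $2\le j\le J-1$,
\begin{equation}\label{eq:standard}
\nu_j:=F_j(\theta_j)-\theta_{j-1}-\theta_{j+1}\in\Z,\qquad F_j(\theta)=c_j\theta+A\cos2\pi\theta .
\end{equation}
Each $P_j$ induces an area-preserving diffeomorphism of $\R^2/\Z^2$. So on each unit square every $\theta_j$ is uniformly distributed, and $(\theta_1,\theta_2)$ are area-preserving coordinates. In particular the set
\[
Z=\bigl\{p:\ |\sin2\pi\theta_j|\ge\tfrac1{4J}\text{ for all }j\bigr\}
\]
satisfies $\mu(z(Z))\ge\frac34$. Every covering under consideration covers measure at least $\frac12$ inside $z(Z)$, so we may assume $E\subset Z$.

The \emph{code} of $p\in Z$ consists of $\lfloor u\rfloor$ together with the integers $\nu_j$ and the signs of $\sin2\pi\theta_j$ for $2\le j\le J-1$. On each of the two intervals in $[0,1)$ where $|\sin2\pi\theta|\ge\frac1{4J}$, we have $|F_j'|\ge A/J+1$. Take two points with the same code and the same $\theta_1$, and put $\Delta_j=|\theta_j-\theta_j'|$. By \eqref{eq:standard},
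\[
\Delta_{j+1}\ge(A/J+1)\Delta_j-\Delta_{j-1}.
\]
Since $\Delta_1=0$, induction gives $\Delta_{j+1}\ge(A/J)\Delta_j$. Thus $\Delta_2\le(J/A)^{J-2}$. By Fubini's theorem, the points with a given code have Lebesgue measure at most $(J/A)^{J-2}$ in the $(u,v)$-plane.

\emph{Step 2: windows of time.} Fix $p^0\in E$. For $1\le j\le J$ consider the times $t\in[0,n)$ at which $x=(u^0+t)/n$ satisfies
\[
\omega'(x)>0,\qquad \lambda_j+\frac1{4L^2}\le\omega(x)\le\lambda_j+\frac3{4L^2}.
\]
They are the integers in an arc of $\R/n\Z$ of length at least $n/(4\pi bL^2)\ge n/(16\pi J)$. So they contain an interval $I_j$ with $|I_j|\ge n/(110J)$. These intervals are disjoint. Every $p\in E$ has index $j$ during $I_j$, because $2\pi b\zeta/J<\frac1{4L^2}$.

In the measure case, call $j$ \emph{good} for $p\in E$ if the mean distance of the orbits of $z(p)$ and $z(p^0)$ over $I_j$ is at most $\frac1{200}$. At most $22000\,\e J<J$ indices are not good. In the topological case call every $j$ good, and read $\e=0$ below. By Lemma \ref{lem:window},
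\[
|u_j-u_j^0|\le K:=C_bJ^2\qquad\text{for every good }j .
\]

\emph{Step 3: counting codes.} Since some index is good, $|u-u^0|\le K+2JLA$ on $E$. There are at most $4^J$ choices for the set of good indices and the signs. If $j-1$ and $j$ are both good, the first component of \eqref{eq:kick} gives
\[
A|\cos2\pi\theta_j-\cos2\pi\theta_j^0|\le2K .
\]
This leaves at most $C(K+L)$ values of $\nu_j$. For the other $j$, of which there are at most $44000\,\e J$, there are at most $CA$ values. As $L\le C_bJ$, Step 1 yields
\[
\mu(z(E))\le\frac1n\,(C_bJ)^{4J}A^{\,1+44000\e J-(J-2)} .
\]
Finally $\ln J=O(\ln\ln n)=o(\ln A)$. So the factor $(C_bJ)^{4J}$ and the number of $u$-intervals are both $A^{o(J)}$, and the lemma follows.
\end{proof}

\subsection{Upper bounds for cardinality of minimal covering sets}

\begin{lemma}\label{lem:upper}
Fix $\kappa>0$ and let $n$ be large. For the twist type, $N(T',m,\kappa)\le C_\kappa(1+b\min(m,n))$ for all $m$. For the resonant type, $N(T',m,\kappa)\le C_\kappa m$ if $m\le n^{1/50}$, and
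\[
\ln N(T',m,\kappa)\le\ln m+(1+o(1))\bigl(\min(1,26m/n)J+2\bigr)\ln A
\]
uniformly for $m\le n$. The bound for $m=n$ holds for all $m\ge n$.
\end{lemma}

\begin{proof}
We have $T'^{\,t}=HR_{t\alpha}D_q^{-1}f^tD_qH^{-1}$. On $\R^2$ the map $f_0^t$ translates vertical lines, and its derivative in $x$ is at most $1+2\pi b\min(t,n)$. Covering by thin rectangles proves the claim for the twist type. For the resonant type, telescoping gives $|f^t-f_0^t|\le Ct^2n^{-1/20}$, which is $o(1)$ for $t\le n^{1/50}$. This proves the bound $C_\kappa m$.

For the last bound let $m\le n$, and let $\e_1$ be small in terms of $\kappa$ and $H$. The function $j(\cdot)$ has $2J$ jumps per period. So we can cut the range of $u$ into at most $C_\kappa mJ$ intervals of length at most $\e_1n/m$, on each of which the indices at the times $0\le t<m$ do not depend on $p$. During these times $\omega((u+t)/n)$ varies by at most $2\pi bm/n$. By \eqref{eq:farey} and \eqref{eq:standing}, at most $\min(1,26m/n)J+2$ different indices occur.

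For each index $j$ that occurs, let $t_j$ be its first time. Record $u_j-u$ and $y_{t_j}\bmod1$ with precision $\e_1$. This gives at most $C_\kappa JLA=A^{1+o(1)}$ possibilities per index. Two points with the same $u$-interval and the same records have $|x_t-x_t'|\le\e_1$ and $|u_j-u_j'|\le2\e_1n/m$. At a time $t$ of index $j$, the quantity $y_t-y_{t_j}$ is a function of $u_j$ with derivative at most $2\pi bm/n\le m/n$. So $\|y_t-y_t'\|\le3\e_1$. By \eqref{eq:orbit} the two orbits stay $\kappa$-close, which proves the bound.

For $m\ge n$ we use the sets constructed for $m=n$, since $y_t$ has period $n$ and $x_t-x_t'$ is constant.
\end{proof}

\subsection{Choice of the parameters}

\begin{proposition}\label{prop:step}
Let $(H,\alpha)$ be a stage, $g$ a gauge and $0<\kappa<\frac12$. There is $m_*$ such that for every $\delta>0$ there is a $\delta$-close successor $(H\tilde h,\alpha+\frac1{qn})$ with $\disp(\tilde h)<\delta$ and the following properties.
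\begin{enumerate}
\item[(1)] $\ln N(T',m,\kappa)\le(1+\kappa)g(m)$ for all $m\ge m_*$.
\item[(2)] $\ln N(T',n,\frac14)\ge(1-\kappa)g(n)$.
\item[(3)] If $(H,\alpha)$ is separating, then $\ln M(T',n,\e)\ge(1-10^5\e-\kappa)g(n)$ for $0<\e<10^{-5}$.
\end{enumerate}
\end{proposition}

It is essential that $m_*$ does not depend on $\delta$.

\begin{proof}
\emph{Case 1: $\liminf g(m)/\ln m\le1$.} Put $\beta(m)=\exp((1-\frac\kappa2)g(m))$. Then $\liminf\beta(m)/m=0$. Choose a large $n_0$ with $\beta(n_0)/n_0\le\beta(m)/m$ for all $m\le n_0$. Let $n$ be the least multiple of $q$ with $n\ge n_0$, and use the twist type with $b=\beta(n_0)/n$. Along such $n_0$ we have $b\to0$, so the successor is eventually $\delta$-close.

We have $b\min(m,n)\le\beta(m)$ for all $m$. So Lemma \ref{lem:upper} gives (1), with $m_*$ independent of $n_0$. Since $bn=\beta(n_0)$ and $g(n)/g(n_0)\to1$, Lemma \ref{lem:lower} gives (2) and (3).

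\emph{Case 2: $\liminf g(m)/\ln m>1$.} We use the resonant type. Fix $b\le\min(\zeta,b_0(qr))$ so small that the successor is $\delta$-close for large $n$. With a large constant $\Lambda$, define $L$ and then $A$ by
\[
L=\Bigl\lceil\Lambda\sqrt{g(n)/\ln n}\,\Bigr\rceil,\qquad J\ln A=g(n)-\ln n .
\]
By \eqref{eq:gauge}, $L=o(\ln n)$. The ratio $J\ln n/g(n)$ lies between $b\Lambda^2/4$ and $4b\Lambda^2$. Hence, if $\Lambda$ is large in terms of $b$ and $\kappa$, there is $c>0$ with $n^c\le A\le n^{\kappa/1000}$ for large $n$. So \eqref{eq:standing} holds, and Lemma \ref{lem:lower} gives (2) and (3).

For $m\le n^{1/50}$, property (1) follows from $N(T',m,\kappa)\le C_\kappa m$. This determines $m_*$, independently of $b$, $\Lambda$ and $n$. For $n^{1/50}<m\le n$ put $\varpi=\min(1,26m/n)$. Using $\ln m\le g(m)$ and \eqref{eq:slow}, we get
\[
\ln m+\varpi\,(g(n)-\ln n)\le(1-\varpi)g(m)+\varpi g(n)=(1+o(1))g(m).
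\]
Also $2\ln A\le\frac\kappa{10}\ln m\le\frac\kappa{10}g(m)$. So Lemma \ref{lem:upper} gives (1) in this range when $n$ is large. For $m\ge n$ it follows from the monotonicity of $g$.
\end{proof}

\section{Slow entropy for uniquely ergodic real-analytic AbC diffeomorphisms}\label{sec:limit}

\subsection{Auxiliary conjugation maps}

Call $h$ \emph{elementary} for the stage $(H,\alpha)$ if it is a composition of shears $(x+\phi(y),y)$ and $(x,y+\phi(qx))$ with real trigonometric polynomials $\phi$. Such a map is entire, has an entire inverse, and commutes with $R_{1/q}$. Fix $h$. By Lemma \ref{lem:transfer}, $(Hh,\alpha+\frac1{qn})$ is a $\delta$-close successor for any given $\delta$, once the multiple $n$ of $q$ is large. Since $Hh$ conjugates $T'$ to an isometry,
\begin{equation}\label{eq:soft}
N(T',m,\kappa)\le C(H,h,\kappa)\qquad\text{for all }m\text{ and }n .
\end{equation}
A finite sequence in a torus is \emph{$\kappa$-equidistributed} if the average of every $1$-Lipschitz function along it is within $\kappa$ of the integral.

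\begin{lemma}\label{lem:spread}
Let $(H,\alpha)$ be a stage and $0<\kappa\le\frac1{40}$. There is an elementary $h$ such that for all large $n$ the successor has the following properties.
\begin{enumerate}
\item[(1)] It is separating.
\item[(2)] Every $T'$-orbit of length $qn$ is $\kappa$-equidistributed.
\item[(3)] The $T'\times T'$-orbits of length $qn$ are $\kappa$-equidistributed in $\T^4$ for a set of initial points of measure at least $1-\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(y)=\cos2\pi y+\cos4\pi y$ and
\[
E_B(x,y)=(x+B\phi(y),y),\qquad F_B(x,y)=(x,y+B\cos2\pi qx),\qquad h=F_{B'}E_BF_1 .
\]
For $z=(x,y)$ we have $E_BF_1R_s(z)=(X_z(s),Y_z(s))$, where
\[
Y_z(s)=y+\cos2\pi q(x+s),\qquad X_z(s)=x+s+B\phi(Y_z(s)).
\]
Call $(z,z')$ \emph{regular} if $a\phi(Y_z)+a'\phi(Y_{z'})$ is a nonconstant function of $s$ for every $(a,a')\in\Z^2\setminus\{0\}$. Pairs with $x'=x$ and $y'=y+\Delta$, $\Delta\notin\Z$, are regular, because $a+a'e(\Delta)$ and $a+a'e(2\Delta)$ cannot both vanish. For each $(a,a')$ the exceptional pairs thus form a proper real-analytic subset of $\T^4$, so almost every pair is regular. Choose a compact set $K$ of regular pairs, of measure at least $1-\kappa$, that contains all pairs with $x=x'$ and $\|y-y'\|\ge\frac1{40}$.

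For integers $a,a',c,c'$ with $(a,a')\ne0$,
\[
\int_\T e(aX_z+a'X_{z'}+cY_z+c'Y_{z'})\,ds\longrightarrow0\qquad(B\to\infty)
\]
uniformly on $K$. Indeed, near a given pair we remove small neighbourhoods of the finitely many critical points of its phase and integrate by parts, and then we use compactness. So, up to $o(1)$, the integral of a continuous function along $(X_z,Y_z,X_{z'},Y_{z'})$ does not change if we first average the function over the two horizontal variables.

Apply this to a nontrivial character of $\T^4$ composed with $F_{B'}\times F_{B'}$. Its horizontal average has modulus $|I(a,c)I(a',c')|$, where
\[
I(a,c)=\int_\T e(aX+cB'\cos2\pi qX)\,dX .
\]
This integral tends to $0$ as $B'\to\infty$, unless $a=c=0$. Now take $B'$ large and then $B$ large. Since $H$ preserves $\mu$, the curves $s\mapsto(HhR_sz,HhR_sz')$ with $(z,z')\in K$ are as close to equidistributed as we wish. The orbits of length $qn$ sample these curves at the points $s=i/(qn)$. So for large $n$ they are $\kappa$-equidistributed.

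This gives (3). It also gives (2), since every $z$ occurs in a pair from $K$. Finally, $d$ is a $2$-Lipschitz function on $\T^4$ with mean at least $\frac14$, which gives (1).
\end{proof}

The second map concentrates most of a typical vertical circle near one point. It will hide the complexity of the following step from the measure.

\begin{lemma}\label{lem:hide}
Let $(H,\alpha)$ be a stage and $\kappa>0$. There are an elementary $h$ with $\disp(h)\le\kappa$ and a Lipschitz map $\Gamma:\T\to\T^2$ such that
\[
\int d\bigl(Hh(x,y),\Gamma(x)\bigr)\,d\mu\le\kappa .
\]
Moreover, for large $n$ every $T'$-orbit of length $qn$ is $\kappa$-equidistributed.
\end{lemma}

\begin{proof}
Given $\gamma>0$, choose a real trigonometric polynomial $\phi$ with $\int_0^1|\phi(s)-s|\,ds\le\gamma$. For a large multiple $Q$ of $q$ let
\[
h(x,y)=\Bigl(x+\frac{\phi(y)}Q,\ y-\phi\bigl(Qx+\phi(y)\bigr)\Bigr),\qquad \Gamma(x)=H(x,-Qx).
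\]
The map $h$ is elementary. For each $y$, the curve $x\mapsto h(x,y)$ is within mean distance $\gamma+\sup|\phi|/Q$ of the line $x\mapsto(x,y-\phi(y)-Qx)$. These lines equidistribute as $Q\to\infty$, uniformly in $y$. Also $\|y-\phi(y)\|$ has mean at most $\gamma$. All claims follow by taking $\gamma$ small, then $Q$ large, and then $n$ large.
\end{proof}

\begin{lemma}\label{lem:hidden}
Suppose that $\int d(H(x,y),\Gamma(x))\,d\mu\le\kappa^2/8$. Then every successor $(Hh,\alpha')$ with $\Lip(\Gamma)\disp(h)\le\kappa^2/8$ satisfies $M(T',m,\kappa)\le1+2\Lip(\Gamma)/\kappa$ for all $m$.
\end{lemma}

\begin{proof}
The function $d(Hh(x,y),\Gamma(x))$ has integral at most $\kappa^2/4$. So its average over $m$ iterates of $R_{\alpha'}$ is at most $\kappa/4$ outside a set of measure at most $\kappa$. If two points outside this set satisfy $\Lip(\Gamma)\|x-x'\|\le\kappa/2$, their images under $Hh$ have $\bar d_m^{\,T'}$-distance at most $\kappa$.
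\end{proof}

\subsection{Weakly mixing diffeomorphisms}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\delta>0$ and put $\kappa_i=10^{-6}2^{-i}$. Start from $(H_0,\alpha_1)=(\id,0)$. We obtain $(H_i,\alpha_{i+1})$ as a successor of $(H_{i-1},\alpha_i)$, according to the residue of $i$ modulo $4$.
\begin{itemize}
\item For $i\equiv1$ use Lemma \ref{lem:spread} with $\kappa_i$.
\item For $i\equiv2$ use Proposition \ref{prop:step} with $g_1$ and $\kappa_i$. The preceding stage is separating.
\item For $i\equiv3$ use Lemma \ref{lem:hide} with $\kappa_{i+1}^2/8$.
\item For $i\equiv0$ use Proposition \ref{prop:step} with $g_2$ and $\kappa_i$, and with $\disp(h_i)$ so small that Lemma \ref{lem:hidden} applies with $\kappa_i$.
\end{itemize}
In each case there is a number $m_i$ such that arbitrarily close successors of the stated kind satisfy
\begin{equation}\label{eq:ind}
\ln M(T_i,m,\kappa_i)\le(1+\kappa_i)g_1(m),\qquad \ln N(T_i,m,\kappa_i)\le(1+\kappa_i)g_2(m)\qquad(m\ge m_i).
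\end{equation}
For odd $i$ this follows from \eqref{eq:soft}. For $i\equiv2$ it follows from Proposition \ref{prop:step}(1), since $M\le N$ and eventually $g_1\le g_2$. For $i\equiv0$ it follows from Proposition \ref{prop:step}(1) and Lemma \ref{lem:hidden}.

We first fix $m_i>\max(m_{i-1},q_i)$, where $m_0=0$. We then choose the successor $2^{-i}\delta$-close, and so close that $d(T_i^tz,T_{i-1}^tz)\le\kappa_i$ for all $z$ and $0\le t\le m_i$.

The maps $T_i$ converge uniformly on $W_\rho$ to a map $T$ with $\|T-\id\|_\rho\le\delta$. It has Jacobian $1$ and is homotopic to the identity, so it is an area-preserving real-analytic diffeomorphism. Since $\sum_{k>i}\kappa_k=\kappa_i$,
\begin{equation}\label{eq:close}
d(T^tz,T_i^tz)\le\kappa_i\qquad\text{for all }z\text{ and }0\le t\le m_{i+1}.
\end{equation}
Note that $n_i\le q_{i+1}<m_{i+1}$ and $n_i\to\infty$.

\emph{Upper bounds.} For $m_i\le m\le m_{i+1}$, equations \eqref{eq:stable}, \eqref{eq:ind} and \eqref{eq:close} give
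\[
\ln M(T,m,3\kappa_i)\le(1+\kappa_i)g_1(m),\qquad \ln N(T,m,3\kappa_i)\le(1+\kappa_i)g_2(m).
\]
Hence $\entm_{g_1}(T)\le1$ by Lemma \ref{lem:mean}, and $\entt_{g_2}(T)\le1$.

\emph{Lower bounds.} For $i\equiv0$,
\[
\ln N(T,n_i,\tfrac18)\ge\ln N(T_i,n_i,\tfrac14)\ge(1-\kappa_i)g_2(n_i).
\]
For $i\equiv2$ and $0<\e<10^{-6}$,
\[
\ln M(T,n_i,\e)\ge\ln M(T_i,n_i,\e+2\kappa_i)\ge\bigl(1-10^5(\e+2\kappa_i)-\kappa_i\bigr)g_1(n_i).
\]
Letting $i\to\infty$ and then $\e\to0$ shows that both entropies equal $1$.

\emph{Ergodic properties.} Let $i\equiv1$. By Lemma \ref{lem:spread}(2) and \eqref{eq:close}, every $T$-orbit of length $q_{i+1}$ is $2\kappa_i$-equidistributed. Integrating against any invariant probability measure and letting $i\to\infty$ shows that this measure is $\mu$. So $T$ is uniquely ergodic. It is minimal because $\mu$ has full support.

In the same way, Lemma \ref{lem:spread}(3) shows that the $T\times T$-averages of length $q_{i+1}$ of a Lipschitz function converge in measure to its integral. Thus $T\times T$ is ergodic, and $T$ is weakly mixing.
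\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:B} to the gauges $g_1=g^{(s_1)}$ and $g_2=g^{(s_2)}$ of Lemma \ref{lem:gauges}. Since $g_k/g\to s_k$, the entropies at the gauge $g$ are $s_1$ and $s_2$. The topological entropy vanishes because $g_2(m)=o(m)$.
\end{proof}

\subsection{Diffeomorphisms isomorphic to a circle rotation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We repeat the induction with two kinds of steps. For odd $i$ we use Lemma \ref{lem:hide} with a parameter at most $\kappa_i$, which gives a curve $\Gamma_i$. For even $i$ we use Proposition \ref{prop:step} with $g_2=g^{(s)}$ and $\kappa_i$. We keep only the second inequality in \eqref{eq:ind}. Both kinds of steps allow us to require
\begin{equation}\label{eq:disp}
\disp(h_i)\le\kappa_i,\qquad \Lip(\Gamma_k)\disp(h_i)\le\kappa_i\quad\text{for all odd }k<i .
\end{equation}
As before, the limit $T$ satisfies $\entt_{g_2}(T)=1$, so $\entt_g(T)=s$. It is uniquely ergodic and minimal by the last assertion of Lemma \ref{lem:hide}.

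Let $\pi_i:\T^2\to\T$ be the first component of $H_i^{-1}$. By \eqref{eq:disp} these maps converge uniformly to a map $\pi$. It sends $\mu$ to Lebesgue measure, and $\pi\circ T=\pi+\alpha_\infty$ with $\alpha_\infty=\lim\alpha_i$.

For odd $k$ and $i\ge k$, Lemma \ref{lem:hide}, \eqref{eq:disp} and area preservation give
\[
\int d\bigl(z,\Gamma_k(\pi_iz)\bigr)\,d\mu=\int d\bigl(H_i(x,y),\Gamma_k(x)\bigr)\,d\mu\le\kappa_k+\dots+\kappa_i\le2\kappa_k .
\]
Let $i\to\infty$ and then $k\to\infty$. We see that the identity of $\T^2$ is a limit in measure of functions of $\pi$. So $\pi$ is an isomorphism between $(T,\mu)$ and the rotation by $\alpha_\infty$. This number is irrational because $T$ is ergodic.
\end{proof}

\section{Regularity of AbC constructions and slow entropy}\label{sec:last}

In \cite{BKW} it is stated that $C^\infty$ AbC diffeomorphisms have zero upper measure-theoretic slow entropy at the polynomial scale. The proof, in Section 6.1 there, uses that $l_i$ dominates a $C^{u_i}$-norm of $h_i$, with $u_i\to\infty$. This is the case when one fixes $h_i$ first and then obtains convergence from norm estimates for it.

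In Proposition \ref{prop:step} we choose $h_i$ and $n_i$ together. The derivatives of $h_i$ may exceed every fixed power of $n_i$, and $T_i$ is nevertheless close to $T_{i-1}$, by Theorem \ref{thm:glue}(a). Theorem \ref{thm:A} shows that the vanishing statement needs the growth condition as a hypothesis. It does not hold for all limits of the scheme \eqref{eq:abc}, even real-analytic ones.

The restriction $L=o(\ln n)$ comes from the factor $\exp(CL)$ in Lemma \ref{lem:field}. We have not shown that it reflects an obstruction. Also, our lower bounds hold along a sparse sequence of times, and the map $f_0$ uses both directions of the torus. This leaves the following problems.

\medskip
\noindent\textbf{Question 1:} Does every real-analytic area-preserving surface diffeomorphism of zero topological entropy satisfy $\ln N(T,m,\e)=O((\ln m)^3)$ for each $\e>0$?

\medskip
\noindent\textbf{Question 2:} Can such a diffeomorphism have infinite \emph{lower} polynomial slow entropy?

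\medskip
\noindent\textbf{Question 3:} Which scales occur for real-analytic AbC diffeomorphisms of the annulus, the disc and the sphere?

\end{document}
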